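\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{deff}{Definition}

\begin{document}

\title{Base sizes and subnormal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite permutation group with base size $b(G)$. Let $\beta(G)$ be the least $k$ for which there are points $\omega_1,\dots,\omega_k$ such that $\prod_j|\omega_j^N|\ge|N|$ for every subnormal subgroup $N$ of $G$. Then $\beta(G)\le b(G)$, and we prove that $b(G)\le c\,\beta(G)^4$ for an absolute constant $c$, with no assumption on $G$. We also determine the base size of every completely reducible linear group up to a constant factor, and we extend Pyber's base size bound from primitive groups to all semiprimitive groups.
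\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G\le\Sym(\Omega)$ be a finite permutation group of degree $n$. A \emph{base} for $G$ is a set of points whose pointwise stabilizer is trivial, and $b(G)$ denotes the smallest size of a base. If $G$ is transitive with point stabilizer $H$, then we also write $b(G,H)$, which is the least number of conjugates of $H$ that intersect trivially. An element of $G$ is determined by its effect on a base, so $b(G)\ge\log|G|/\log n$.

Pyber \cite{Pyb} conjectured that this lower bound is correct up to a constant factor when $G$ is primitive. After major steps by Seress \cite{Ser}, Gluck, Seress and Shalev \cite{GSS}, Liebeck and Shalev \cite{LS99}, and Burness and Seress \cite{BS}, among others, the conjecture was proved by Duyan, Halasi and Mar\'oti \cite{DHM}. The explicit bound $b(G)\le 2\log|G|/\log n+24$ is due to Halasi, Liebeck and Mar\'oti \cite{HLM}.

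For arbitrary permutation groups Pyber's bound fails, because the same count can be made inside a subgroup and may give a much larger answer there. Burness and Guralnick \cite{BG} considered all the faithful transitive actions of a group $G$ with trivial Frattini subgroup. They showed that if one of these actions has base size at least $3$, then a count of this kind is responsible: there is a nontrivial core-free subgroup $H$, with normal closure $N$, such that $|H|^2\ge|N|$. This suggests a basic question. Is counting the only reason why a permutation group can have a large base? In this paper we show that it is, up to a polynomial, provided that we count inside subnormal subgroups.

\begin{deff}
Let $H$ be a subgroup of a finite group $G\ne1$. We define
\[
\lambda(G,H)=\max_N\frac{\log|N|}{\log|N:N\cap H|},
\]
where $N$ runs over the nontrivial subnormal subgroups of $G$. This is infinite if $H$ contains such a subgroup.
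\end{deff}

\begin{theorem}\label{t:main}
There is an absolute constant $c$ such that $b(G,H)\le c\,\lambda(G,H)^3$ for every finite group $G\neq 1$ and every core-free subgroup $H$.
\end{theorem}

This gives a two-sided estimate for every finite permutation group, transitive or not.

\begin{deff}
For $G\le\Sym(\Omega)$, let $\beta(G)$ be the least $k$ for which there are points $\omega_1,\dots,\omega_k\in\Omega$, not necessarily distinct, such that $\prod_j|\omega_j^N|\ge|N|$ for every subnormal subgroup $N$ of $G$.
\end{deff}

\begin{corol}\label{c:beta}
There is an absolute constant $c$ such that every finite permutation group $G$ satisfies
\[
\beta(G)\le b(G)\le c\,\beta(G)^4.
\]
In particular, a family of finite permutation groups has bounded base size if and only if $\beta$ is bounded on the family.
\end{corol}

Normal subgroups are not enough here. Let $T$ be nonabelian simple, let $G=T\wr C_p$ with $p$ prime, and let $H$ be the product of the factors of $T^p$ indexed by the squares modulo $p$. For each nontrivial normal subgroup $N$, the ratio $\log|N|/\log|N:N\cap H|$ tends to $2$ as $p\to\infty$. But $b(G,H)\to\infty$, since any fixed number of translates of the set of squares have a common element when $p$ is large.

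For groups with a regular normal subgroup we obtain a linear bound, and in this case normal subgroups do suffice. We write $F(G)$ for the Fitting subgroup of $G$.

\begin{theorem}\label{t:reg}
There is an absolute constant $c$ with the following property. Let $L$ be a finite group and let $1\ne H\le\Aut(L)$, where $H\cap F(L{:}H)=1$. Set
\[
\mu=\max_{1\ne Y\trianglelefteq H}\frac{\log|Y|}{\log|[L,Y]|}.
\]
Then the base size of $H$ on $L$ is at least $\mu$ and at most $c(1+\mu)$.
\end{theorem}

\begin{corol}\label{c:cr}
The conclusion of Theorem \ref{t:reg} holds for every nontrivial completely reducible linear group $H$ on a finite vector space $L$.
\end{corol}

For irreducible $H$ this is the affine case of Pyber's conjecture. Our last result extends the whole conjecture. Recall that a transitive group is \emph{semiprimitive} if each of its normal subgroups is transitive or semiregular. These are the transitive groups in which no intransitive normal subgroup gives a nontrivial counting obstruction, and they include all primitive, quasiprimitive and innately transitive groups. Following work of Praeger and Shalev \cite{PS} on quasiprimitive groups, Morgan, Praeger and Rosa \cite{MPR} proved that $b(G)\le4\sqrt n\log n$ for semiprimitive groups of large degree $n$ that do not contain $A_n$.

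\begin{theorem}\label{t:semi}
There is an absolute constant $c$ such that every finite semiprimitive group $G$ of degree $n\ge2$ satisfies $b(G)\le c\log|G|/\log n$.
\end{theorem}

We do not know whether the exponent in Theorem \ref{t:main} can be lowered to $1$, and we have not made the constants explicit. The proofs depend on the classification of finite simple groups. They use the main results of \cite{Ser} and \cite{LS99} and the character bound of Larsen and Tiep \cite{LT}, but not the results of \cite{DHM} or \cite{HLM}.

The strategy is to attach a subnormal subgroup to each nonabelian composition factor of $G$. An entropy argument shows that this subgroup has enough room to shrink the composition factor. The Lov\'asz local lemma then lets us shrink all the factors at once, even though the subgroups overlap and may be deeply nested. What survives consists of diagonal links between different factors, which we break by an explicit construction.

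\medskip
\noindent\textbf{Organization.} Section \ref{s:gen} contains some general lemmas and Section \ref{s:simple} deals with products of simple groups. In Section \ref{s:norm} we study conjugation by elements of a normal subgroup, and in Section \ref{s:perm} we handle large alternating sections of permutation groups. Theorem \ref{t:main} and Corollary \ref{c:beta} are proved in Section \ref{s:main}, and the remaining results in Section \ref{s:reg}.

\medskip
\noindent\textbf{Notation.} All groups are finite and logarithms are to base $2$. The constants $c_i$ are positive and absolute, as are the implied constants in $O(\cdot)$. The parameter $\lambda$ is always at least $1$. An \emph{$s$-intersection} of $H$ is an intersection of at most $s$ conjugates of $H$. We write $|G|_*$ for the product of the orders of the nonabelian composition factors of $G$, and $a(G)=|G|/|G|_*$. The support of a permutation or a permutation group is the set of points it moves. A colouring is \emph{distinguishing} for a permutation group if only the identity preserves it.

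\section{Some general lemmas}\label{s:gen}

We will often use the following observation:
\begin{equation}\label{e:cent}
\text{if $Q\trianglelefteq G$, $K\cap Q=1$ and $x\in Q$, then $K\cap K^x=C_K(x)$.}
\end{equation}
By the Frattini argument, every group $G$ has a solvable subgroup of order at least $a(G)$. So Dixon's bound \cite{Dix} for solvable permutation groups gives
\begin{equation}\label{e:dix}
a(G)\le3^n\quad\text{for all }G\le S_n.
\end{equation}
By considering the action on the simple factors of the socle, we deduce that $|G|\le|G|_*^{O(1)}$ whenever $G$ has trivial solvable radical.

An \emph{atom} of $G$ is a perfect subnormal subgroup $N$ with a unique maximal normal subgroup $M(N)$. We call $X(N)=N/M(N)$ the \emph{top} of $N$. The following facts go back to Wielandt \cite{Wie}.
\begin{itemize}
\item[(A1)] If a subnormal subgroup does not contain the atom $N$, then it normalizes $N$ and centralizes $X(N)$.
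\item[(A2)] The atoms correspond bijectively, through their tops, to the nonabelian factors in a composition series. If $Q\trianglelefteq G$, then $N\mapsto NQ/Q$ is an isomorphism of posets from the atoms not contained in $Q$ to the atoms of $G/Q$. A perfect subnormal subgroup is the product of the atoms it contains.
\end{itemize}

For $Q\trianglelefteq G$ and $N\le G$, set
\[
\nu_Q(N)=\sum_W\log|W|,
\]
where $W$ runs over the noncentral factors below $N\cap Q$ in a chief series of $N$ through $N\cap Q$. Suppose that $V$ is the normal closure of an atom $N$ with $k$ conjugates. These conjugates are normal in $V$, and each noncentral chief factor $W$ of $V$ equals $[W,N^g]$ for some $g$. Therefore
\begin{equation}\label{e:share}
\nu_Q(V)\le k\,\nu_Q(N).
\end{equation}

\begin{lem}\label{l:star}
If $H\le G$, then $|G|_*\le|H|_*\,|G:H|^{c_1}$. In particular, a solvable subgroup of a nonabelian simple group $T$ has index at least $|T|^{1/c_1}$.
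\end{lem}

\begin{proof}
Both $|G:H|$ and $|G|_*/|H|_*$ are multiplicative along chains of subgroups. They are also multiplicative on passing to $H\cap N\le N$ and $HN/N\le G/N$ for a normal subgroup $N$. So we may assume that $G$ is nonabelian simple and $H$ is maximal of index $n$, and we need $a(H)\le n^{O(1)}$.

By \cite[Theorem 1.3]{LS99} we have $|G|\le n^{O(1)}$, unless $G=A_m$ and $H$ stabilizes a subset or a partition, or $G$ is classical over $\mathbb F_q$ in characteristic $p$ and $H$ is a subspace subgroup. For subsets, $a(H)\le24^2$. For partitions, $a(H)\le3^m$ and $n\ge2^{m/3}$. For subspace subgroups, $a(H)\le|O_p(H)|\,q^{O(1)}$, and both $|O_p(H)|$ and $q$ are at most $n$.
\end{proof}

The next lemma is an inequality of Brascamp--Lieb type. The proof adapts the convolution argument used to find extremizers of such inequalities; see \cite{GN} for its entropic form and \cite{BJ} for homomorphisms of finite groups.

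\begin{lem}\label{l:ent}
Let $H\le G$ and $N\trianglelefteq G$. Suppose that $|V:V\cap H|\ge|V|^{1/\lambda}$ for every normal subgroup $V$ of $G$ contained in $N$. Then for each $K\le N$ there exists $g\in G$ with $|K\cap H^g|\le|K|^{1-1/\lambda}$.
\end{lem}

\begin{proof}
Let $\Omega=G/H$ and let $h$ denote Shannon entropy. For a random element $y$ of $N$, set
\[
\psi(y)=\frac1{|\Omega|}\sum_{\omega\in\Omega}h(\omega^y),\qquad D(y)=h(y)-\lambda\psi(y).
\]
Then $D$ is invariant under translation by $N$ and conjugation by $G$, and it attains a maximum $\theta$. It suffices to show that $\theta\le0$. Indeed, taking $y$ uniform on $K$ then gives an orbit of $K$ of length at least $|K|^{1/\lambda}$.

Let $y$ and $z$ be independent maximizers. We have $h(y)+h(z)=h(yz)+h(y\mid yz)$. The average of $h(\omega^y,\omega^{yz})$ over $\omega$ is $\psi(y)+\psi(z)$, while
\[
h(\omega^y,\omega^{yz})\ge h(\omega^{yz})+h(\omega^y\mid yz).
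\]
Hence $2\theta\le D(yz)+\mathbb E_w\,D(y\mid yz=w)\le D(yz)+\theta$, so $yz$ is a maximizer.

Choose a maximizer $y$ of largest entropy, translated so that it takes the value $1$ with positive probability. If $z$ is an independent copy of a conjugate of $y$, then $h(yz)\le h(y)$. By strict concavity of entropy, the distribution of $y$ is invariant under right multiplication by each value of $z$. So $y$ is uniform on a normal subgroup $V\le N$ of $G$, and $\theta=\log|V|-\lambda\log|V:V\cap H|\le0$.
\end{proof}

Central chief factors will be of no use in constructing bases. The next result shows that they can be ignored.

\begin{lem}\label{l:central}
Assume the hypothesis of Lemma \ref{l:ent} and let $Q\trianglelefteq G$. Suppose that some $4$-intersection $K$ of $H$ satisfies $|K\cap N|\le|N|_*^a$, where $a\ge1$. Then there is a constant $\gamma>0$, depending only on $a$, such that
\[
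\nu_Q(N)+\log|N:(N\cap H)(N\cap Q)|\ge\gamma\log|N|_*/\lambda.
\]
\end{lem}

\begin{proof}
Let $\iota$ be the left hand side. Take a series $N=N_0\ge N_1>\dots>N_r=1$ of normal subgroups of $G$, where $N_1=N\cap Q$ and the factors below $N_1$ are chief factors of $G$. For $J\le N$ and $g\in G$, set $J_i=J\cap H^gN_i$. Then
\[
|J_i:J_{i+1}|\le|N_i:(N_i\cap H)N_{i+1}|.
\]
If $N$ centralizes $N_i/N_{i+1}$, then $J_{i+1}$ is normal in $J_i$ with abelian quotient, so $|J_i|_*=|J_{i+1}|_*$. Applying Lemma \ref{l:star} at the other steps gives $|J|_*\le2^{c_1\iota}|J\cap H^g|_*$.

Thus every $t$-intersection $K_0$ of $H$ satisfies $|K_0\cap N|\ge2^{-c_1\iota t}|N|_*$. But by Lemma \ref{l:ent} there is one with $t=4+\lceil\lambda\ln(2a)\rceil$ and $|K_0\cap N|\le|N|_*^{1/2}$. The result follows.
\end{proof}

Finally, we record the form of the local lemma that we need. Call a set $\cN$ of atoms \emph{admissible} if the members of $\cN$ that properly contain any given member have alternating tops of distinct degrees. For $N\in\cN$, let $d_N$ be the number of members that neither commute with $N$ nor properly contain it.

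\begin{lem}\label{l:lll}
Let $\cN$ be admissible and let $Z\le G$. For each $N\in\cN$, let $U_N\le N\cap Z$ and $\mathcal E_N\subseteq Z^t$. Assume that
\begin{itemize}
\item[(i)] $\mathcal E_N$ is a union of left cosets of $(U_{N'})^t$ whenever $N'\in\cN$ commutes with $N$; and
\item[(ii)] $\mathcal E_N$ has density at most $2^{-d_N-1}/|X(N)|$ in each left coset of $(U_N)^t$.
\end{itemize}
Then the sets $\mathcal E_N$ do not cover $Z^t$.
\end{lem}

\begin{proof}
Set $x_N=1/|X(N)|$. By (i) and (ii), the probability of $\mathcal E_N$, conditional on avoiding $\mathcal E_{N'}$ for any collection of $N'$ commuting with $N$, is at most $2^{-d_N-1}x_N$. By admissibility this is at most $x_N\prod(1-x_{N'})$, with the product taken over the $N'$ that do not commute with $N$. Now apply the lopsided local lemma \cite{ES}.
\end{proof}

\section{Products of simple groups}\label{s:simple}

\begin{prop}\label{p:simple}
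Let $T$ be a nonabelian simple group and let $H_1,\dots,H_s$ be subgroups of index at least $|T|^{1/\lambda}$. If $s\ge c_2\lambda$, then $\bigcap_iH_i^{g_i}=1$ for some $g_i\in T$.
\end{prop}

\begin{proof}
Fix a small absolute constant $\epsilon>0$. By Lemma \ref{l:ent}, some $O(\lambda)$ of the $H_i$ suffice to give an intersection of conjugates of order at most $|T|^\epsilon$. Dividing the $H_i$ into batches, we reduce to showing that a bounded number of subgroups of order at most $|T|^\epsilon$ have conjugates with trivial intersection. By decreasing $\epsilon$, we may assume that $|T|$ is large.

Suppose $T=A_m$. An element with support of size $j$ has at least $\frac12(\sqrt m/e)^j$ conjugates, and this exceeds $m^{m/9}$ if $j\ge m/4$. So for $\epsilon\le1/20$ and random $g$, the expected number of such elements in $H_1\cap H_2^g$ is less than $1$. On average, an element of a permutation group moves at least half of the support of the group. Hence some $H_1\cap H_2^g$ moves fewer than $m/2$ points. The same holds for $H_3$ and $H_4$, and we can conjugate the two intersections to have disjoint supports.

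Now suppose $T$ is of Lie type. Let $|H|\le|T|^{1/2}$ and $1\ne x\in T$, and set $\alpha=\log|x^T|/\log|T|$. By \cite[Theorem A]{LT}, there is an absolute constant $0<c_0\le1$ such that $|\chi(x)|\le\chi(1)^{1-c_0\alpha}$ for every irreducible character $\chi$. By \cite{LS05}, for large $|T|$ we have $\sum_\chi\chi(1)^{-2}\le2$ and $\sum_C|C|^{-1}<1$, where $C$ runs over the nontrivial conjugacy classes.

Write $1_H^T=\sum m_\chi\chi$, so $m_\chi\le\chi(1)$. Set $\delta=|x^T\cap H|/|x^T|$ and $r=\lceil4/(c_0\alpha)\rceil$. A product of $r$ random conjugates of $x$ lies in $H$ with probability at least $\delta^r$, so
\[
\delta^r\le\frac1{|T:H|}\sum_\chi m_\chi\chi(1)\left|\frac{\chi(x)}{\chi(1)}\right|^r\le\frac2{|T:H|}\le|T|^{-1/3}.
\]
Thus $\delta\le|x^T|^{-c_0/15}$. If we intersect random conjugates of at least $30/c_0$ such subgroups, the expected number of nontrivial elements is at most $\sum_C|C|^{-1}<1$.
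\end{proof}

\begin{prop}\label{p:prod}
Let $S=T_1\times\dots\times T_k$, with each $T_i$ nonabelian simple, and let $D\le S$. If $|T_i:D\cap T_i|\ge|T_i|^{1/\lambda}$ for all $i$, then $b(S,D)=O(\lambda)$.
\end{prop}

\begin{proof}
Applying Proposition \ref{p:simple} in each coordinate, we may assume that $D\cap T_i=1$ for all $i$, and we must show that $b(S,D)=O(1)$. Let $D_j$ and $E_j$ be the projections to $T_j$ of $D\cap(T_j\cdots T_k)$ and $D\cap(T_1\cdots T_j)$. Then $[D_j,E_j]\le D\cap T_j=1$, so $|D_j||E_j|\le|T_j|$ by the Chermak--Delgado theorem \cite[Section 1G]{Isa}.

Let $S_1$ be the product of the $T_j$ with $|D_j|\le|T_j|^{1/2}$, and let $S_2$ be the product of the others. Choose $O(1)$ elements of $S$ so that the corresponding conjugates of $D_j$ intersect trivially for $T_j\le S_1$, and those of $E_j$ do so for $T_j\le S_2$. Let $K$ be the intersection of the corresponding conjugates of $D$. By looking at the first, respectively last, nontrivial coordinate of an element, we see that $K\cap S_1=K\cap S_2=1$.

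Finally, take $x,y\in S_1$ whose coordinates generate each factor of $S_1$. By \eqref{e:cent}, $K\cap K^x\cap K^y\le K\cap S_2=1$.
\end{proof}

\section{Conjugating by a normal subgroup}\label{s:norm}

\begin{lem}\label{l:fix}
Let $N$ be an atom, set $M=M(N)$ and suppose $S\le N$ satisfies $SM=N$. If $W$ is a noncentral chief factor of $N$ below $M$, then $|C_W(S)|\le|W|^{5/6}$.
\end{lem}

\begin{proof}
Fix $y\in S\setminus M$. We first claim that $S$ fixes at most $2/3$ of the points in any nontrivial transitive action of $N$. We may assume that the action is faithful and primitive. If $N$ is simple, then $S=N$. Otherwise, by \cite[Theorem 2]{LSa}, either $y$ moves at least a third of the points, or $A_m^r\le N\le S_m\wr S_r$ in a product action, with $m\ge5$ and $r>1$. In the latter case $y\notin M$ permutes the $r$ coordinates nontrivially, so it fixes at most a fifth of the points. This proves the claim. It follows that the number of orbits of $S$ is at most $5/6$ of the number of points.

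Suppose $W$ is nonabelian. It is not simple, since otherwise Schreier's conjecture would imply that $N$ is generated by two normal subgroups contained in $M$. So the claim applies to the action on the simple factors of $W$, and the result follows. The same count applies if $W$ is an imprimitive module.

We may therefore assume that $N$ is a faithful primitive linear group on $W$. Its abelian normal subgroups are cyclic, hence central. If $M$ is central, then $S=N$ and $C_W(S)=0$. Otherwise, let $L\le M$ be minimal among the noncentral normal subgroups of $N$, so $L/Z(L)$ is a chief factor.

Suppose $L/Z(L)$ is abelian. By the three subgroups lemma it is not centralized by $N$, so its centralizer lies in $M$. Hence $z=[y,l]\notin Z(L)$ for some $l\in L$. Now $z$ is conjugate to $z\zeta$ for some $1\ne\zeta\in Z(L)$, so $\dim C_W(z)\le\frac12\dim W$. Thus $C_W(y)$ has codimension at least $\frac14\dim W$.

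Otherwise, $L$ is a central product of quasisimple groups. As above there is more than one factor, so $y$ moves some factor $L_1=\langle u,v\rangle$. The group $D=\langle[y,u],[y,v]\rangle\le L_1L_1^y$ projects onto $L_1/Z(L_1)$, so $\langle D,D^u\rangle\ge[L_1,u]=L_1$. Hence $L_1$ lies in a subgroup generated by six conjugates of $y$. Since $C_W(L_1)=0$, the codimension of $C_W(y)$ is at least $\frac16\dim W$.
\end{proof}

\begin{prop}\label{p:norm}
Let $Q\trianglelefteq G$ and let $\cN$ be an admissible set of atoms not contained in $Q$, such that incomparable members of $\cN$ commute modulo $Q$. For each $N\in\cN$, let $K_N$ be a subgroup that normalizes $N$, induces inner automorphisms on $X(N)$ and satisfies $\log|K_N|\le\lambda\nu_Q(N)$. Then there exist $x_1,\dots,x_t\in Q$, with $t=O(\lambda)$, such that for every $N\in\cN$ the image of $C_{K_N}(x_1,\dots,x_t)$ in $X(N)$ has order at most $|X(N)|^{3/4}$.
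\end{prop}

\begin{proof}
We may discard each $N$ with $|K_N|\le|X(N)|^{3/4}$, so $\nu_Q(N)\ge1$ for all $N\in\cN$. Fix $N$, and write $X=X(N)$ and $\nu=\nu_Q(N)$.

Call $y\in K_N$ \emph{large} if its image in $X$ has at least $|X|^{1/3}$ conjugates. Since $X$ has at most $|X|^{0.41}$ classes \cite{FG}, a subgroup of $K_N$ without large elements has image of order at most $|X|^{3/4}$. By (A1), $Q$ normalizes $N$. Let $\mathcal E_N$ be the set of tuples in $Q^t$ for which some large $y\in K_N$ commutes with every $x_j$ in its action on $N$. We will apply Lemma \ref{l:lll} with $Z=Q$ and $U_N=N\cap Q$. Condition (i) is clear.

Let $y$ be large. By \cite[Theorem 1.1]{LS01}, each element of $X$ is a product of $O(1)$ conjugates of the image of $y$. As $X$ is $2$-generated, there are $r=O(1)$ conjugates of $y$ under $N$ whose images generate $X$. The derived subgroup $S$ of the group they generate lies in $N$ and covers $X$. If $\bar U$ is the image of $U_N$ in $\Aut(N)$, then Lemma \ref{l:fix} gives
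\[
|\bar U:C_{\bar U}(y)|^r\ge|\bar U:C_{\bar U}(S)|\ge2^{\nu/6}.
\]
In any coset of $\bar U$, the elements commuting with $y$ form at most one coset of $C_{\bar U}(y)$. So $\mathcal E_N$ has density at most $|K_N|\,2^{-t\nu/6r}$ in each coset of $(U_N)^t$. Since $\log|X|\le\frac43\lambda\nu$, condition (ii) holds for some $t=O(\lambda)$, provided that $d_N=O(\nu)$.

To bound $d_N$, let $Y$ be generated by the members of $\cN$ that do not properly contain $N$. Then $N\trianglelefteq Y$. Fix a $Y$-chief series of $N\cap Q$. We claim that each $N'$ counted by $d_N$ acts nontrivially on a factor $W$ of this series on which $N$ also acts nontrivially. If $N'\le N$, this holds because $\nu_Q(N')>0$. Otherwise $N$ and $N'$ normalize each other, and $1\ne J=[N,N']\le N\cap Q$. Both atoms are perfect, so $[J,N]=[J,N']=J$. Hence both act nontrivially on a top $NN'$-chief factor of $J$, and the claim follows from the Jordan--H\"older theorem.

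By (A2), the number of atoms of $Y$ acting nontrivially on $W$ is the number of nonabelian composition factors of $Y/C_Y(W)$. This is $O(\log|W|)$. For abelian $W$ see \cite{GPRV}, and for $W=T^k$ it is at most $2k$. Summing over the relevant $W$ gives $d_N=O(\nu)$.
\end{proof}

\section{Alternating sections of permutation groups}\label{s:perm}

In this section $P\le\Sym(I)$, and $k_0$ is a sufficiently large absolute constant.

\begin{deff}
Let $0<\epsilon\le1/4$. A perfect group $S\le\Sym(I)$ with a unique maximal normal subgroup is an \emph{$\epsilon$-giant of degree $k$} if $k\ge k_0$ and $\supp S$ is partitioned into $k$ \emph{blocks} of size at most $k^\epsilon$, on which $S$ induces $A_k$. A \emph{giant atom} is an atom that is a $\frac14$-giant.
\end{deff}

Since $A_{k-1}$ has no proper subgroup of index less than $k-1$, the blocks meet each orbit of $S$ in the orbits of $M(S)$, and so they are determined by $S$. An element normalizing $S$ permutes the blocks, and it fixes all of them if and only if it centralizes $X(S)$.

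\begin{lem}\label{l:lam}
Let $N$ be a giant atom of $P$ of degree $m$.
\begin{itemize}
\item[(i)] If $N'\ne N$ is a giant atom of degree $m'\le m$, then either the two supports are disjoint, or $N'<N$ and $\supp N'$ lies in one block of $N$.
\item[(ii)] If $U$ is the product of the groups $N\cap\Sym(\Gamma)$ over the blocks $\Gamma$, then $|M(N):U|\le6^{|\supp N|}$.
\end{itemize}
\end{lem}

\begin{proof}
Set $M=M(N)$ and let $f$ be the block size. Suppose that an atom $N'\le M$ acts nontrivially on a block $\Gamma$. By (A2), $N'$ is determined by the atom that it induces in $M^\Gamma$, and there are fewer than $f$ of these. So the normalizer of $N'$ in the stabilizer $N_\Gamma$ has index less than $m-1$, and it therefore induces $A_{m-1}$ on the other blocks. Hence $\supp N'$ either lies in $\Gamma$ or meets every block.

The atoms of the second kind contribute at most $f!\le2^m$ to $|M|_*$. Together with \eqref{e:dix}, this proves (ii).

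For (i), suppose that the supports meet. We cannot have $N<N'$, because $A_m$ would then be involved in the action on a block of $N'$. By (A1), $N'$ fixes each block of $N$, so $m'\le f$ and $|\supp N'|<m$. If $N'\not\le N$, then $N$ normalizes $N'$ and $\supp N'$ meets all $m$ blocks, which is absurd. So $N'\le M$, and the first paragraph applies.
\end{proof}

In particular, every set of giant atoms is admissible.

\begin{lem}\label{l:clos}
Let $S\le P$ be an $\epsilon$-giant of degree $k$, where $\epsilon\in\{\frac1{12},\frac1{36}\}$. Then $S\le N_1\times\dots\times N_r$, where the $N_j$ are atoms of $P$ with disjoint supports, each $N_j$ is a $3\epsilon$-giant of degree at least $k$, and $S$ permutes the blocks of each $N_j$ nontrivially.
\end{lem}

\begin{proof}
Let $f$ be the block size of $S$ and choose an odd prime $p$ with $f<p\le3f$. Take a $p$-element $z\in S$ inducing a $p$-cycle on the blocks. It acts trivially on the other blocks, so $|\supp z|\le3k^{2\epsilon}$. Note that $z$ normally generates $S$.

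The smallest subnormal subgroup of $P$ containing $S$ is perfect, so it is the product of its maximal atoms $N_1,\dots,N_r$, each of which is normal in it. By minimality, $S$ acts nontrivially on each $X(N_j)$, by inner automorphisms. So $|X(N_j)|\ge k!/2$, and some commutator $z_j=[z,n]$ with $n\in N_j$ lies in $N_j\setminus M(N_j)$. This element moves at most $6k^{2\epsilon}$ points.

Consider a primitive quotient of a nontrivial orbit of $N_j$, of degree $m$ say. Then $m\ge k$ and $z_j$ acts nontrivially. A primitive group of degree $m$ not containing $A_m$ has minimal degree at least $2(\sqrt m-1)$ by \cite[Corollary 3]{LSa}. So the induced group is $A_m=X(N_j)$. Matching up these actions over all the orbits, we obtain $m$ blocks of equal size, at least three of which are moved by $z_j$. Their size is therefore at most $2k^{2\epsilon}\le m^{3\epsilon}$. The supports are disjoint by Lemma \ref{l:lam}(i).
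\end{proof}

The next result breaks all the diagonal links at once, however deeply they are nested.

\begin{prop}\label{p:link}
Let $K\le P$ and suppose that $K\cap N\le M(N)$ for every giant atom $N$ of $P$. Then there exists $u\in P$ such that $K\cap K^u$ contains no $\frac1{36}$-giant.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the set of atoms of $K$ that are $\frac1{12}$-giants, and let $\cB$ be the set of all their blocks. For $S\in\mathcal F$, write $S\le N_1\times\dots\times N_r$ as in Lemma \ref{l:clos}. The hypothesis implies that $r\ge2$. Set $A_S=\supp S\cap\supp N_1$ and $A_S'=\supp S\setminus A_S$. These \emph{sides} of $S$ are nonempty and $S$-invariant.

Choose $x_S\in S$ acting on the blocks as a single cycle, or as two cycles of equal length. Let $u_S$ act as $x_S$ on $A_S$ and trivially elsewhere. Then $u_S\in N_1\le P$.

We now define \emph{roots}. The roots of depth $1$ are the maximal members of $\mathcal F$. If $S$ is a root of depth $d$, then the maximal members of $\mathcal F$ supported inside one side of $S$ are roots of depth $d+1$. Roots of equal depth have disjoint supports. Let $u_d$ be the product of the $u_S$ over the roots of depth $d$, and set $u=u_1u_2u_3\cdots$.

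For a root $S$, call a proper subset of $\supp S$ \emph{crossing} if it meets both sides. Let $\cC$ be the set of crossing members of $\cB$, which includes the blocks of $S$. We claim that the crossing members of $\cB^u$ are the sets
\begin{equation}\label{e:twist}
(\Gamma^{x_S}\cap A_S)\cup(\Gamma\cap A_S'),\qquad\Gamma\in\cC.
\end{equation}
Indeed, $u_S$ permutes the members of $\cB$ that lie inside either side of $S$. So by induction on the depth $d$ of $S$, the families $\cB$ and $\cB^{u_1\cdots u_{d-1}}$ contain the same proper subsets of $\supp S$. Applying $u_d$ produces the sets \eqref{e:twist}. A deeper root inside $S$ is supported in one side, and by Lemma \ref{l:lam}(i) its support is contained in or disjoint from each $\Gamma\in\cC$. So the later factors of $u$ preserve both sides and each set \eqref{e:twist}. This proves the claim.

Suppose $T\le K\cap K^u$ is a $\frac1{36}$-giant of degree $k$. By Lemma \ref{l:clos}, applied in $K$, we have $T\le S_1\times\dots\times S_r$, where the $S_j\in\mathcal F$ have disjoint supports. Moreover, $T$ moves some block of $S_1$, whose degree is at least $k$. Let $S$ be the smallest root containing $S_1$, of degree $m$ say. Then the blocks of $S_1$ lie in $\cC$. Each $S_j$ is contained in $S$ or has support disjoint from $\supp S$, so $T$ preserves both sides of $S$.

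It follows that $T$ permutes $\cC$ and also the sets \eqref{e:twist}. Distinct members of $\cC$ have distinct intersections with each side, so $T$ commutes with $x_S$ in its action on $\cC$. The centralizer of $x_S$ on the blocks of $S$ is solvable, so $T$ fixes each of these blocks. Hence $S_1\ne S$ and $k\le m^{1/12}$. But $T$ acts nontrivially on the members of $\cC$ inside one block of $S$, and therefore inside at least $m/2$ blocks. This is impossible, since $|\supp T|\le k^{1+1/36}<m/2$.
\end{proof}

The recursive colourings in the next proof follow the method of \cite{Ser,GSS,Dol}. The additional point is that $K$ may be intransitive and may have arbitrarily large alternating composition factors.

\begin{prop}\label{p:col}
If $K\le\Sym(I)$ contains no $\frac1{36}$-giant, then $K$ has a distinguishing colouring with $O(1)$ colours.
\end{prop}

\begin{proof}
Choose a maximal chain of block systems in each orbit. This gives a forest with set of leaves $I$, in which the stabilizer of each inner node acts primitively on its children. The \emph{size} of a node is the number of leaves below it. A node with $m$ children is \emph{alternating of degree $m$} if this primitive group contains $A_m$. It is \emph{special} if, in addition, $m\ge k_0$ and the children have size at most $m^{1/100}$. We construct two colourings.

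\smallskip
\noindent\emph{First colouring.} Let $g_0$ be a large constant. We claim that there is a $g_0$-colouring in which the children of each nonspecial alternating node receive pairwise non-isomorphic colourings. We show by induction that a node of size $s$ has at least $g_0s^{100}$ isomorphism types of such colourings. Suppose it has $m$ children of size $f$, each with $g\ge g_0f^{100}$ types. If the node is alternating and nonspecial, then $m\le g/2$ and we choose $m$ distinct types. Otherwise we choose any multiset of types. The respective numbers of choices, $\binom gm$ and $\binom{g+m-1}m$, are at least $gm^{100}$ when $g_0$ is large. This proves the claim.

\smallskip
\noindent\emph{Second colouring.} Suppose that the children of each node are partitioned into at most four parts. We claim that there is a $5$-colouring such that any element preserving it also preserves the partition at each node that it fixes. Choose a map $\phi$ from subsets of $\{1,\dots,5\}$ to $\{1,\dots,5\}$ that is surjective on the $j$-subsets for each $1\le j\le4$. Working downwards, if a node has value $v$ and $j$ parts, then give its parts the $j$ values in a set that $\phi$ maps to $v$. The value of every node can be recovered from the values of the leaves, and the claim follows.

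At each node that is not alternating, we use a distinguishing partition with at most four parts, which exists by \cite{Dol}. For the special nodes, let $K_m\trianglelefteq K$ be the subgroup fixing every node of size at least $m$. For an atom $S\le K_m$ with top $A_m$, let $\mathcal V(S)$ be the set of special nodes of degree $m$ on whose children $S$ acts nontrivially. By (A2), these sets are pairwise disjoint. The children of the nodes in $\mathcal V(S)$ are all identified with the natural set of $X(S)$. If $|\mathcal V(S)|\ge\log m$, then we choose partitions into at most two parts at these nodes that together separate all $m$ points. Elsewhere we use trivial partitions.

\smallskip
Suppose $1\ne y\in K$ preserves both colourings. Every node that is fixed by $y$ and has a moved child is special. Choose one such node $v$ of maximal degree $m$. Then $y$ moves only nodes of size at most $m^{1/100}$, so $y\in K_m$. Hence $K_m$ induces at least $A_m$ on the children of $v$, and $v\in\mathcal V(S)$ for a unique atom $S$. So $y$ normalizes $S$ and acts nontrivially on $X(S)$.

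Take a point in $\supp S$ and let $w$ be the smallest node of size at least $m$ above it. Since $S$ has no nontrivial action on fewer than $m$ points, it moves some child of $w$. Then so does $y$, and thus $w$ is special. The image of $S$ on the children is subnormal, so $w$ has degree $m$ and $w\in\mathcal V(S)$.

Therefore $\supp S$ is the union of the nodes in $\mathcal V(S)$. As $S$ is not a $\frac1{36}$-giant, we have $|\mathcal V(S)|>m^{1/60}\ge\log m$. But $y$ induces the same permutation of $m$ points at each of these nodes, and it preserves all their partitions. So it centralizes $X(S)$, a contradiction.
\end{proof}

\begin{prop}\label{p:top}
Let $K\le P$ and let $\cN$ be a set of giant atoms such that
\[
|N:N\cap K^g|\ge|N|^{1/\lambda}\quad\text{and}\quad100\lambda\,|\supp N|\le\log|N|
\]
for all $N\in\cN$ and $g\in P$. Then there is an $O(\lambda)$-intersection $K_0$ of $K$ such that, for all $N\in\cN$, the image of $K_0\cap N$ in $X(N)$ has index at least $|X(N)|^{1/300\lambda}$.
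\end{prop}

\begin{proof}
Set $\eta=1/100\lambda$. Let $\mathcal E_N$ be the set of $(g_1,\dots,g_t)\in P^t$ for which $K_0=\bigcap_jK^{g_j}$ fails the conclusion at $N$. We apply Lemma \ref{l:lll} with $Z=P$ and with $U_N=U$ as in Lemma \ref{l:lam}(ii). Condition (i) is clear.

Fix $N$, of degree $m$, and set $s=|\supp N|$. Call $y\in N$ \emph{generic} if at most $\eta m$ blocks lie in cycles of $y$ of length at most $2$. The hypothesis gives $\eta\ge1/\log s\ge1/(2\log m)$. A proportion of at most $(2e/\sqrt j)^j$ of the elements of $S_m$ have an invariant $j$-set on which they square to the identity. So the non-generic elements form a proportion of at most $m^{-\eta m/3}$ of $N$. Hence $K_0$ contains a generic element whenever $\mathcal E_N$ occurs.

Consider a coset of $U^t$ that meets $\mathcal E_N$, and let $J$ be one of the corresponding conjugates $K^{g_j}$. The image of $J\cap N$ in $X(N)$ has index less than $|N|^\eta$, so Lemma \ref{l:lam}(ii) gives
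\begin{equation}\label{e:low}
|U:U\cap J|\ge|N|^{1/\lambda-\eta}\,6^{-s}.
\end{equation}
Let $y$ be generic and let $\delta$ be the proportion of $u\in U$ with $y^u\in J$. We will bound $\delta$, and we may assume that $\delta>0$.

Let $\Sigma$ be a set of blocks such that $\Sigma^{y^{-1}}$, $\Sigma$ and $\Sigma^y$ are disjoint, and let $U_0,U_1,U_2$ be the corresponding direct factors of $U$. In some coset of $U_0$, the proportion of $u$ with $y^u\in J$ is at least $\delta$. So there is a $U$-conjugate $y'$ of $y$ such that $[y',v]\in J$ for a proportion at least $\delta$ of the elements $v\in U_0$. The $U_1$-component of $[y',v]$ determines $v$. Hence the projection $Y_1$ of $J\cap U_0U_1$ to $U_1$ has index at most $1/\delta$. In the same way, so does the projection $Y_2$ of $J\cap U_1U_2$.

Now $[Y_1,Y_2]\le J\cap U_1$, so $J$ contains the derived subgroup of $Y_1\cap Y_2$. By \eqref{e:dix},
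\[
|U_1:U_1\cap J|\le\delta^{-2}\,3^{|\supp U_1|}.
\]
The blocks in cycles of length at least $3$ can be partitioned into five such sets $\Sigma$. Therefore $|U:U\cap J|\le\delta^{-10}3^s|N|^\eta$. Comparing this with \eqref{e:low} and using $s\le\eta\log|N|$, we get $\delta\le|N|^{-1/20\lambda}$.

So $\mathcal E_N$ has density at most $|N|^{1-t/20\lambda}$ in each coset of $U^t$. Since $d_N\le\log|N|$, condition (ii) holds for $t\ge80\lambda$.
\end{proof}

\section{Proof of Theorem \ref{t:main} and Corollary \ref{c:beta}}\label{s:main}

Let $R$ be the solvable radical of $G$, and let $E/R=\prod_{i\in I}T_i$ be the socle of $G/R$. Let $B$ be the kernel of the action of $G$ on $I$, and set $P=G/B\le\Sym(I)$. Let $N_i$ be the atom with $N_iR/R=T_i$.

By (A2), each giant atom of $P$ has the form $N^I$ for a unique atom $N$ of $G$, which we also call \emph{giant}. By (A1), $N$ contains $N_i$ for $i\in\supp N^I$ and centralizes the other $T_i$. Hence incomparable giant atoms commute modulo $R$. Using \eqref{e:dix}, we also have
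\begin{equation}\label{e:mass}
\nu_B(N)\ge|\supp N^I|\quad\text{and}\quad|N|_*\ge|N^I|.
\end{equation}
We say that $K\le G$ is \emph{reduced} if $K\cap B=1$ and every element of $K$ that fixes a point $i\in I$ centralizes $T_i$.

\begin{lem}\label{l:red}
Let $K\le G$.
\begin{itemize}
\item[(i)] If $K\cap F(G)=1$, then some $4$-intersection of $K$ meets $R$ trivially.
\item[(ii)] If $K\cap E=1$, then some $3$-intersection of $K$ is reduced.
\item[(iii)] If $K$ is reduced and $K^I$ contains no $\frac1{36}$-giant, then $b(G,K)=O(1)$.
\item[(iv)] If $K$ is solvable and $K\cap F(G)=1$, then $b(G,K)=O(1)$.
\end{itemize}
\end{lem}

\begin{proof}
By Gasch\"utz's theorem, $R/F(R)$ acts faithfully and completely reducibly on $F(R)/\Phi(R)$. Irreducible solvable linear groups have bases of size at most $3$ by \cite{Ser}. So there are three elements of $F(R)=F(G)$ whose common centralizer in $R$ lies in $F(G)$. Now (i) follows from \eqref{e:cent}.

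For (ii), apply \eqref{e:cent} to two elements of $E$ whose components generate each $T_i$. For (iii), note that the centralizer of $x\in E$ preserves the set of $i\in I$ at which $x$ has a nontrivial component. So $O(1)$ elements of $E$ encode the colouring given by Proposition \ref{p:col}, and we apply \eqref{e:cent} again.

For (iv), use (i), followed by Lemma \ref{l:star} and Proposition \ref{p:prod}, to reach a subgroup that meets $E$ trivially. Then apply (ii) and (iii).
\end{proof}

\begin{lem}\label{l:solv}
For all $K\le G$ and $i\in I$, the group $(K\cap N_iR)/(K\cap N_i)$ is solvable. If $K$ is reduced and $N$ is giant, then $(K\cap NB)/(K\cap N)$ is solvable.
\end{lem}

\begin{proof}
The first quotient embeds in $N_iR/N_i$. For the second, let $B_0$ be the subgroup of $B$ centralizing $T_i$ for all $i\notin\supp N^I$. Since $K$ is reduced, $K\cap NB\le NB_0$. By Schreier's conjecture, $NB_0/N$ is solvable.
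\end{proof}

\begin{prop}\label{p:finish}
Let $K$ be reduced. Suppose that for every giant atom $N$, the image of $K\cap NB$ in $X(N)$ has index at least $|X(N)|^{1/\lambda}$. Then $b(G,K)=O(\lambda)$.
\end{prop}

\begin{proof}
The hypothesis holds for all conjugates of $K$. Start with $t=\lceil c_2\lambda\rceil$ copies of $K^I$, and consider the giant atoms of $P$ in order of decreasing degree. At the atom $N$, use Proposition \ref{p:simple} to conjugate the current $t$ subgroups by elements of $N$, so that their intersections with $N$ have images in $X(N)$ that meet trivially. By Lemma \ref{l:lam}(i), each later atom lies in $M(N)$ or commutes with $N$, so later steps do not change these images.

The resulting $t$-intersection of $K^I$ satisfies the hypothesis of Proposition \ref{p:link}. Now apply Lemma \ref{l:red}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $\lambda=\lambda(G,H)$ is finite. Then $H\cap F(G)=1$, and $\lambda(G,K)\le\lambda$ for every subgroup $K$ of a conjugate of $H$. By Lemma \ref{l:red}(i), we may assume that $H\cap R=1$.

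\smallskip
\noindent\emph{Step 1. Some $O(\lambda)$-intersection of $H$ is reduced.}

Let $D_i$ and $D_i^+$ be the images in $T_i$ of $H\cap N_i$ and $H\cap N_iR$. Since $|H\cap N_i|\le|T_i|=|N_i|_*$, we can apply Lemma \ref{l:central} in the group $N_i$. This gives
\[
\nu_R(N_i)+\log|T_i:D_i|\ge2c_3\log|T_i|/\lambda.
\]
Let $I_0$ be the set of $i$ with $\nu_R(N_i)\ge c_3\log|T_i|/\lambda$.

If $i\notin I_0$, then $|D_i^+|_*=|D_i|_*$ by Lemma \ref{l:solv}. So Lemma \ref{l:star} gives
\[
|T_i:D_i^+|^{c_1}\ge|T_i:D_i|\ge|T_i|^{c_3/\lambda}.
\]
For $i\in I_0$, apply Proposition \ref{p:norm} with $Q=R$ and $K_{N_i}=H\cap N_iR$. By \eqref{e:cent}, we obtain an $O(\lambda)$-intersection $H_0$ of $H$ such that $H_0\cap N_iR$ has image of order at most $|T_i|^{3/4}$ for all $i\in I_0$.

Now apply Proposition \ref{p:simple} in each coordinate, using $O(\lambda)$ conjugates of $H$ for $i\notin I_0$ and $O(1)$ conjugates of $H_0$ for $i\in I_0$. This gives an $O(\lambda)$-intersection of $H$ whose image in $G/R$ meets every $T_i$ trivially. Proposition \ref{p:prod} and Lemma \ref{l:red}(ii) complete the step. Call the resulting reduced subgroup $K$.

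\smallskip
\noindent\emph{Step 2. We have $b(G,K)=O(\lambda^2)$.}

Let $N$ be a giant atom and let $J$ be a conjugate of $K$. Then $|J\cap N|\le|N^I|\le|N|_*$, so Lemma \ref{l:central}, applied in $N$, gives
\[
\nu_B(N)+\log|N^I:(J\cap N)^I|\ge c_4\log|N^I|/\lambda.
\]
Call $N$ \emph{rich} if $\nu_B(N)\ge c_4\log|N^I|/400\lambda$. We treat the rich atoms by Proposition \ref{p:norm}, with $Q=B$ and $K_N=K\cap NB$, noting that $|K_N|\le|N^I|$.

Suppose $N$ is not rich. By Lemma \ref{l:solv} and \eqref{e:dix}, the index of $(J\cap N)^I$ in $J^I\cap N^I$ is at most $3^{|\supp N^I|}$. So \eqref{e:mass} gives
\[
\log|N^I:J^I\cap N^I|\ge\frac{c_4\log|N^I|}{2\lambda}\ge100\,|\supp N^I|.
\]
Hence Proposition \ref{p:top} applies to these atoms, with parameter $2\lambda/c_4$.

Intersect the conjugates of $K$ given by the two propositions. We obtain an $O(\lambda)$-intersection of $K$ that satisfies the hypothesis of Proposition \ref{p:finish} with parameter $O(\lambda)$. This completes Step 2, and thus $b(G,H)=O(\lambda^3)$.
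\end{proof}

\begin{proof}[Proof of Corollary \ref{c:beta}]
We may assume that $G\ne1$. Every base satisfies the inequalities defining $\beta(G)$, so $\beta(G)\le b(G)$. Let $\omega_1,\dots,\omega_k$ be as in the definition, with $k=\beta(G)$, and let $H$ be their pointwise stabilizer. For each subnormal subgroup $N$ we have $|N:N\cap H|\ge\max_j|\omega_j^N|\ge|N|^{1/k}$. So $H$ is core-free and $\lambda(G,H)\le k$. By Theorem \ref{t:main}, $b(G)\le k\,b(G,H)=O(k^4)$.
\end{proof}

\section{Proof of Theorems \ref{t:reg} and \ref{t:semi}}\label{s:reg}

\begin{proof}[Proof of Theorem \ref{t:reg}]
For $Y\trianglelefteq H$, every $Y$-orbit on $L$ lies in a coset of $[L,Y]$. This gives the lower bound.

For the upper bound, set $G=L{:}H$ and $\lambda=1+\mu$. It suffices to show that $b(G,H)=O(\lambda)$. A normal subgroup $V$ of $G$ contains $[L,V\cap H]$, so $|V:V\cap H|\ge|V|^{1/\lambda}$. We use the notation of Section \ref{s:main} and set $Q=LR$. The group $H\cap Q$ is solvable, so Lemma \ref{l:red}(iv) gives an $O(1)$-intersection $K_1$ of $H$ with $K_1\cap Q=1$.

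Call an atom $N$ \emph{covered} if $H\cap N\not\le M(N)$. Since $G=HL$, this property is unchanged if we replace $H$ or $N$ by a conjugate. If $N$ is covered, then $N\not\le Q$. Moreover, $H\cap N$ is subnormal in $H\cong G/L$, so $(H\cap N)(L\cap N)=N$.

Let $N$ be covered, with $k$ conjugates and normal closure $V$. Then $(H\cap V)(L\cap V)=V$. By Lemma \ref{l:red}(i), some $4$-intersection of $H$ meets $V$ in a group of order at most $|VR/R|\le|V|_*^{O(1)}$. So Lemma \ref{l:central} and \eqref{e:share} give
\[
\nu_Q(N)\ge\nu_L(N)\ge\frac{c_5\log|V|_*}{k\lambda}.
\]
If $N=N_i$, then $|V|_*\ge|T_i|^k$. If $N$ is giant, then the conjugates of $N^I$ have disjoint supports, and as in \eqref{e:mass} we have $|V|_*\ge|N^I|^k$. Hence
\begin{equation}\label{e:rich}
\nu_Q(N_i)\ge c_5\log|T_i|/\lambda\quad\text{and}\quad\nu_Q(N)\ge c_5\log|N^I|/\lambda
\end{equation}
for all covered $N_i$ and all covered giant atoms $N$.

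Apply Proposition \ref{p:norm} to the covered $N_i$, with $K_{N_i}=K_1\cap N_iR$. If $N_i$ is not covered, then the image of $K_1\cap N_iR$ in $T_i$ is solvable by Lemma \ref{l:solv}. So by \eqref{e:cent} and Lemma \ref{l:star}, some $O(\lambda)$-intersection of $K_1$ satisfies the hypothesis of Proposition \ref{p:prod} in $E/R$, with a bounded parameter. By Lemma \ref{l:red}(ii), there is a reduced $O(\lambda)$-intersection $K_2$ of $K_1$, and we may assume that $K_2\le K_1$.

Next apply Proposition \ref{p:norm} to the covered giant atoms, with $K_N=K_2\cap NB$. By \eqref{e:rich}, this gives $t=O(\lambda)$ elements $x_j\in Q$. Set
\[
K_3=K_2\cap K_1^{x_1}\cap\dots\cap K_1^{x_t}.
\]
This is an $O(\lambda)$-intersection of $H$, and it centralizes each $x_j$ by \eqref{e:cent}. For every giant atom $N$, the image of $K_3\cap NB$ in $X(N)$ has order at most $|X(N)|^{3/4}$ if $N$ is covered, and it is solvable otherwise. So $b(G,K_3)=O(1)$ by Proposition \ref{p:finish}.
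\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cr}]
The normal subgroup $H\cap F(L{:}H)$ of $H$ acts unipotently on $L$. By Clifford's theorem it also acts completely reducibly, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:semi}]
Let $H$ be a point stabilizer, which we may assume is nontrivial. Let $L$ be minimal among the transitive normal subgroups of $G$. Then $G=LH$, and every normal subgroup of $G$ properly contained in $L$ is semiregular.

Let $1\ne Y\trianglelefteq H$. The normal closure $[L,Y]Y$ is not semiregular, so it is transitive. Since $Y$ fixes a point, the normal subgroup $[L,Y]$ is transitive, and thus $[L,Y]=L$. It follows that $H$ acts faithfully on $L$ by conjugation. It also follows that $H$ meets the Fitting subgroup of the semidirect product $L{:}H$ trivially. By Theorem \ref{t:reg}, there are $s=O(1+\log|H|/\log|L|)$ elements of $L$ whose common centralizer in $H$ is trivial.

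Set $\lambda=\log|L|/\log n$. We claim that some $O(\lambda)$-intersection $K$ of $H$ satisfies $K\cap L=1$. Given this, \eqref{e:cent} yields $b(G,K)\le s+1$, and so
\[
b(G)=O(\lambda s)=O\left(\frac{\log|L|+\log|H|}{\log n}\right)=O\left(\frac{\log|G|}{\log n}\right).
\]

To prove the claim, set $D=H\cap L$. We may assume that $D\ne1$, so $L=[L,D]$ is perfect. Let $M$ be maximal among the normal subgroups of $G$ properly contained in $L$. If there is another such subgroup $M'$, then $L/(M\cap M')$ is a product of nonabelian simple groups, each of which meets the image of $D$ trivially. In this case the claim follows from Proposition \ref{p:prod}.

So assume that $M$ is unique, and write $L/M=T_1\times\dots\times T_k$ with $T_i\cong T$. Then $L=N_1\cdots N_k$, where $N_i$ is the atom with $N_iM/M=T_i$. The hypothesis of Lemma \ref{l:ent} holds for the normal subgroup $L$, and $|D|\le|T|^k\le|L|_*$. So Lemma \ref{l:central} gives
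\[
\nu_M(L)+\log|L:DM|\ge2c_6\,k\log|T|/\lambda.
\]

Suppose that $\log|L:DM|\ge c_6k\log|T|/\lambda$. Since $H$ permutes the $T_i$ transitively, $DM/M$ meets each $T_i$ in a subgroup of index at least $|T|^{c_6/\lambda}$. The claim follows from Proposition \ref{p:prod}.

Otherwise, $\nu_M(N_i)\ge c_6\log|T|/\lambda$ for all $i$, by \eqref{e:share}. Apply Proposition \ref{p:norm} with $Q=M$ and $K_{N_i}=H\cap N_iM$. This gives an $O(\lambda)$-intersection of $H$ whose image in $G/M$ meets each $T_i$ in a subgroup of order at most $|T|^{3/4}$. A final application of Proposition \ref{p:prod} completes the proof.
\end{proof}

\end{document}
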